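\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cP}{\bar{\mathcal P}_s^{pq}(L,M)}
\newcommand{\cQ}{\mathcal Q_\alpha}
\newcommand{\cM}{\mathcal M_{n,\alpha}}
\newcommand{\rNI}{\mathfrak r^{(NI)}}
\newcommand{\rSI}{\mathfrak r^{(SI)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Locally differentially private estimation of the quadratic functional over the whole Besov scale: Compression moves the elbow}
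\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under local differential privacy, the integrated square of a density can be estimated faster by interactive than by non-interactive protocols. Butucea, Rohde and Steinberger found both minimax rates, up to logarithmic factors, over Besov classes $B_s^{pq}$ with $p\ge2$. We determine the minimax exponents for bounded densities and all $1\le p\le\infty$. For $p<2$ the non-interactive rate has up to three nonparametric zones. It becomes parametric at $s=(2p-1)/(3p-2)$, whereas the earlier upper bound does so at $s=1/p+1/4$. The estimator thresholds the large wavelet coefficients and measures the energy of the others through a fixed compressed sensing matrix. For $p\ge2$ we obtain the non-interactive risk up to constants.

The interactive elbow is at $s=1/(p\wedge2)$, and away from this point we obtain the risk up to constants. It is attained by a one-round protocol with shared randomness, and fully interactive protocols cannot improve on it. Logarithmic gaps remain in one non-interactive zone and in some boundary cases.
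\end{abstract}

\section{Introduction}

Many statistical studies rely on records that their owners will not hand over, even to the analyst. Local differential privacy deals with this by letting each owner randomize the record before releasing anything \citep{Dwork06,DJW18}. If $X_1,\dots,X_n$ are the records, the conditional law $Q$ of the released data $Z$ is called \emph{$\alpha$-private} when
\begin{equation}\label{eq:DP}
Q(A\mid x)\le e^\alpha Q(A\mid x')
\end{equation}
for all events $A$ and all samples $x,x'$ that differ in one entry. We take $0<\alpha\le1$ and write
\[
N=n\alpha^2 .
\]

The loss of accuracy may depend on how the owners are allowed to coordinate. \citet*{BRS}, henceforth BRS, showed that this happens for the quadratic functional $D(f)=\int_0^1f^2$ of the common density $f$. Over bounded densities in a ball of $B_s^{pq}$ with $p\ge2$, the minimax mean squared error is, up to logarithmic factors,
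\begin{equation}\label{eq:BRS}
N^{-\frac{8s}{4s+3}}\vee N^{-1}\qquad\text{or}\qquad N^{-\frac{4s}{2s+1}}\vee N^{-1},
\end{equation}
according as the protocol is non-interactive or sequentially interactive. For $p<2$, where the irregularity of $f$ may be concentrated on a small set, BRS proved the upper bounds \eqref{eq:BRS} with $s$ replaced by $s'=s-1/p+1/2>0$. They gave no matching lower bounds in the nonparametric range.

The purpose of this paper is to find the rates for all $p$. For $p<2$, both upper bounds of BRS turn out to be polynomially suboptimal whenever their exponent is less than one. The contributions are as follows.

\begin{itemize}
\item For $1\le p<2$ put
\[
\gamma=\frac{2p-2}{3p-2},\qquad s_1=\frac1{3p-2},\qquad s_2=s_1\vee\Big(\frac2p-1\Big),\qquad s_3=\frac{2p-1}{3p-2}.
\]
Theorems~\ref{thm:NIup} and~\ref{thm:NIlow} identify the non-interactive rate as
\begin{equation}\label{eq:rate}
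\rNI=\begin{cases}
N^{-\frac{4sp}{3+(3p-2)s}},& 0<s\le s_1\quad\ \text{(zone I)},\\[2pt]
(N/\log N)^{-sp},& s_1<s\le s_2\quad\text{(zone II)},\\[2pt]
N^{-\frac{4s+4\gamma-2}{2s+3\gamma}},& s_2<s\le s_3\quad\text{(zone III)},\\[2pt]
N^{-1},& s>s_3\qquad\quad\ \text{(zone IV)}.
\end{cases}
\end{equation}
Zone II is present only for $1<p<4/3$. The elbow $s_3$ moves from $1$ to $3/4$ as $p$ goes from $1$ to $2$. Our bounds agree up to constants, except in zone III, at $s=s_2>s_1$ and at $p=1$, where they differ by a power of $\log N$. For example, at $p=1$ and $s=3/4$ the exponent of BRS is $1/2$ and the minimax exponent is $4/5$.

\item For $p\ge2$ the same theorems show that the non-interactive risk is of exact order
\begin{equation}\label{eq:rate2}
\rNI=N^{-\frac{8s}{4s+3}}\vee N^{-1}.
\end{equation}
There is no logarithmic factor, even at the elbow $s=3/4$ or for $p=\infty$.

\item With $b=s(p\wedge2)$, the sequentially interactive risk is of exact order
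\begin{equation}\label{eq:rate3}
\rSI=N^{-\frac{2b}{1+b}}\vee N^{-1}
\end{equation}
if $b\ne1$, and within a factor $\log^2N$ of this if $b=1$ (Theorems~\ref{thm:SIup} and~\ref{thm:SIlow}). The upper bound needs only a public random seed: no owner sees the message of another. The lower bound allows the owners to speak repeatedly. So, apart from a possible logarithm at the elbow, shared randomness accounts for the whole gain from interaction.
\end{itemize}

All our procedures use the values of $s$ and $p$. We do not study adaptation.

\subsection{Background on quadratic functionals and private sketches}

With direct observations, the elbow at $s=1/4$ was discovered by \citet{BR88}. In the Gaussian sequence model with $p<2$, \citet{CL05} showed that quadratic rules can be suboptimal and used thresholding instead. Under local privacy, \citet{BDKS20} used thresholding to estimate the density itself. Functionals of discrete distributions are treated by \citet{BI21} and \citet{Iss26}. \citet{LLL22} studied non-interactive goodness-of-fit testing over $B_s^{2\infty}$, and \citet{KR26} recently proved a testing lower bound over that class with no logarithmic loss. We know of no earlier matching bounds for $D(f)$ in the nonparametric range when $p<2$.

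Several of our tools are borrowed. Releasing one randomized entry of a sign matrix goes back to \citet{BS15}; see \citet{ASZ19} for Hadamard matrices. \citet{Xiong20} used compressed sensing for private estimation of sparse distributions. Recentring a quadratic statistic at a pilot estimator is classical \citep[e.g.][]{RV06}. Priors adapted to the eigenspaces of a channel appear in \citet{ACT20}, \citet{LLL22} and BRS, and sparse priors are standard in signal detection \citep{IS03}. Our combination of the two follows the geometry of the Gelfand widths of $\ell_p$ balls \citep{Kas77,GG84}.

For testing discrete distributions, shared randomness is known to be as useful as sequential interaction \citep{ACFST21,ACLST22}. \citet{CCV24} observed the corresponding agreement of testing rates in a white noise model. At each resolution level, our shared randomness estimator is a private version of the sketch of \citet{AMS99}, and is close to the collision probability estimator of \citet{BFS25}. Lower bounds for fully interactive protocols in other problems are given by \citet{DR19} and \citet{JMNR19}.

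\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:NI} treats non-interactive protocols, and Section~\ref{sec:SI} treats shared randomness and interaction. Section~\ref{sec:appl} gives a consequence for testing. The proofs for Sections~\ref{sec:NI} and~\ref{sec:SI} are in Appendices~\ref{app:NI} and~\ref{app:SI}.

\section{Preliminaries and notation}\label{sec:prelim}

The records $X_1,\dots,X_n$ are independent with density $f$ on $[0,1]$. We fix $0<s<1$, $1\le p,q\le\infty$ and $L,M>1$. Larger values of $s$ are covered by Remark~\ref{rem:smooth}.

\subsection{Preliminaries on Besov spaces}

Let $\omega(f,u)=\sup_{0<h\le u}\|f(\cdot+h)-f\|_{L_p[0,1-h]}$ and
\[
\|f\|_{B_s^{pq}}=\|f\|_{L_p}+\big\|\big(2^{js}\omega(f,2^{-j})\big)_{j\ge0}\big\|_{\ell_q}.
\]
As in BRS, $\cP$ denotes the set of densities with $\|f\|_{B_s^{pq}}\le L$ and $\|f\|_\infty\le M$.

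Let $\psi=\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}$. At level $j\ge0$ we write $K=2^j$ and
\[
\Psi_j(x)=\big(\psi(Kx-l+1)\big)_{l=1}^K,\qquad \theta_j=\E\,\Psi_j(X_1)\in\R^K,
\]
with the convention $\Psi_j(1)=\Psi_j(0)$. The vector $\Psi_j(x)$ has a single nonzero entry, which is $\pm1$. The Haar coefficients of $f$ are $2^{j/2}\theta_j$, so
\begin{equation}\label{eq:parseval}
D(f)=1+\sum_{j\ge0}2^j\|\theta_j\|_2^2 .
\end{equation}
With $t=s+1-1/p$ and $b=s(p\wedge2)$, every $f\in\cP$ satisfies
\begin{equation}\label{eq:coef}
\|\theta_j\|_p\le LK^{-t},\qquad \|\theta_j\|_\infty\le M/K,\qquad \|\theta_j\|_2^2\le CK^{-1-b}.
\end{equation}
Indeed, the $l$th entry of $\theta_j$ is the integral of $f(x)-f(x+1/(2K))$ over the left half of the $l$th dyadic cell. H\"older's inequality gives the first bound, and the second is immediate. The third follows from $\|\theta\|_2\le K^{1/2-1/p}\|\theta\|_p$ if $p\ge2$, and from $\|\theta\|_2^2\le\|\theta\|_p^p\|\theta\|_\infty^{2-p}$ if $p<2$.

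\subsection{Non-interactive, shared randomness and interactive privacy}

All message spaces are standard Borel. We consider four classes of $\alpha$-private channels.
\begin{itemize}
\item $\cQ^{(NI)}$, \emph{non-interactive}: $Q(\cdot\mid x)=\bigotimes_iQ_i(\cdot\mid x_i)$ with fixed $\alpha$-private kernels $Q_i$.
\item $\cQ^{(SR)}$, \emph{shared randomness}: a seed independent of the data is published, and given the seed the channel belongs to $\cQ^{(NI)}$.
\item $\cQ^{(SI)}$, \emph{sequentially interactive}: $Z_i$ is drawn from $Q_i(\cdot\mid X_i,Z_1,\dots,Z_{i-1})$, and this kernel is $\alpha$-private in $X_i$ for every value of the earlier messages.
\item $\cQ^{(FI)}$, \emph{fully interactive}: \eqref{eq:DP} holds, and for a probability measure $\mu$ and measurable functions $q_i$,
\begin{equation}\label{eq:FI}
Q(dz\mid x)=\prod_{i=1}^nq_i(z\mid x_i)\,\mu(dz),\qquad e^{-\alpha}\le q_i\le e^\alpha .
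\end{equation}
\end{itemize}
Each class contains the previous one. The first owner can publish the seed. A sequentially interactive channel satisfies \eqref{eq:FI} with $\mu=Q(\cdot\mid0,\dots,0)$, if $q_i$ is a jointly measurable density of $Q_i(\cdot\mid x_i,z_{1:i-1})$ with respect to $Q_i(\cdot\mid0,z_{1:i-1})$, truncated to $[e^{-\alpha},e^\alpha]$.

The last class also contains the protocols in which the owners write finitely many discrete messages on a blackboard, in adaptive order and possibly repeatedly, and whose whole transcript satisfies \eqref{eq:DP}. The probability of such a transcript is a product of one factor per owner. Dividing each factor by its value at $x_i=0$ gives \eqref{eq:FI}.

\subsection{Locally private minimax risk}

For $\bullet\in\{NI,SR,SI,FI\}$ let
\[
\cM^{(\bullet)}=\inf_{Q\in\cQ^{(\bullet)}}\ \inf_{\hat D}\ \sup_{f\in\cP}\E\big[(\hat D(Z)-D(f))^2\big].
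\]
Then $\cM^{(FI)}\le\cM^{(SI)}\le\cM^{(SR)}\le\cM^{(NI)}$.

\subsection{Further notation}

Constants, including those implied by $\lesssim$, $\gtrsim$ and $\asymp$, depend only on $s,p,q,L,M$. All results are stated for $N\ge N_0$, where $N_0$ is such a constant. For a real random variable $Y$ we put $\|Y\|_{(2)}=(\E Y^2)^{1/2}$.

\section{Non-interactive privacy protocols}\label{sec:NI}

\subsection{Upper bounds}\label{sec:NIup}

We use a single type of randomizer. Fix a level $j$ and a matrix $G\in\{-1,1\}^{m\times K}$, and put $\Phi=G/\sqrt m$ and $\kappa=(e^\alpha+1)/(e^\alpha-1)\asymp1/\alpha$. The owner of $X$ draws a uniform index $R\in\{1,\dots,m\}$ and an independent sign $\sigma$ with $\Pr(\sigma=1)=e^\alpha/(1+e^\alpha)$, and releases
\begin{equation}\label{eq:mech}
Z=\kappa\sqrt m\,\sigma\,(G\Psi_j(X))_R\,\mathbf e_R\in\R^m ,
\end{equation}
where $\mathbf e_1,\dots,\mathbf e_m$ is the standard basis.

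\begin{proposition}\label{prop:mech}
The randomizer \eqref{eq:mech} is $\alpha$-private. The average $Y$ of $\nu$ independent releases has mean $\Phi\theta_j$ and covariance matrix at most $\eps^2I_m$, where $\eps^2=\kappa^2/\nu$. If $Y'$ is an independent copy of $Y$ and $y\in\R^m$, then $\langle Y-y,Y'-y\rangle$ has mean $\|\Phi\theta_j-y\|_2^2$ and variance at most
\[
2\eps^2\|\Phi\theta_j-y\|_2^2+m\eps^4 .
\]
\end{proposition}

To each level $j=0,\dots,J$ we assign four groups of $\nu_j$ owners, all groups being disjoint, and we put $\eps_j^2=\kappa^2/\nu_j$. Their releases yield an estimator $\hat S_j$ of $\|\theta_j\|_2^2$, and
\begin{equation}\label{eq:Dhat}
\hat D=1+\sum_{j=0}^J2^j\hat S_j .
\end{equation}
The first two groups use a $K\times K$ Hadamard matrix $H$. Let $Y^{(1)}$ and $Y^{(2)}$ be their averages multiplied by the orthogonal matrix $H^\top/\sqrt K$. Both have mean $\theta_j$. For $p\ge2$ we simply take $\hat S_j=\langle Y^{(1)},Y^{(2)}\rangle$.

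For $p<2$ we reduce the variance term $m\eps^4$ by taking $m$ smaller than $K$. Put $\ell=1$ if $p>1$ and $\ell=\log N$ if $p=1$, and define
\begin{gather*}
\lambda_j=4\eps_j\sqrt{\log N},\qquad r_j^2=K^{-1-b}(1\wedge K\lambda_j)^{2-p},\\
w_j=K^{-s}\sqrt\ell,\qquad m_j=\lceil w_jr_j/\eps_j^2\rceil .
\end{gather*}
By Lemma~\ref{lem:matrix} there is a deterministic $m_j\times K$ sign matrix $G_j$ such that $\Phi_j=G_j/\sqrt{m_j}$ satisfies
\begin{equation}\label{eq:matrix}
\big|\|\Phi_jv\|_2-\|v\|_2\big|\le C\sqrt{\ell/m_j}\;K^{1-1/p}\|v\|_p\qquad\text{for all }v\in\R^K .
\end{equation}
The last two groups use $G_j$, and their averages are $Y^{(3)}$ and $Y^{(4)}$. Let $\hat\theta_j$ have entries $\operatorname{sign}(Y^{(1)}_l)(|Y^{(1)}_l|-\lambda_j)_+$. We define $\hat S_j$ as the projection onto $[0,1]$ of
\begin{equation}\label{eq:Shat}
2\langle\hat\theta_j,Y^{(2)}\rangle-\|\hat\theta_j\|_2^2
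+\mathbf 1\{r_j^3>w_j\eps_j^2\}\,\big\langle Y^{(3)}-\Phi_j\hat\theta_j,\;Y^{(4)}-\Phi_j\hat\theta_j\big\rangle .
\end{equation}
The first two terms miss the energy $\|\theta_j-\hat\theta_j\|_2^2$ of the residual. The last term estimates it from the compressed releases, whenever this is better than ignoring it. The pilot $\hat\theta_j$ is used only by the analyst, so the channel is non-interactive.

It remains to choose $J$ and the group sizes. Define the critical resolution
\[
K_*=\begin{cases}
N^{2/(4s+3)},& p\ge2,\\
(N/\sqrt\ell)^{2/(3+3b-2s)},&\text{zone I},\\
(N/\log N)^{1/2},&\text{zone II},\\
\big(N(\log N)^{3-6\gamma}\big)^{1/(2s+3\gamma)},&\text{zones III and IV}.
\end{cases}
\]
In zone IV we first decrease $s$, if necessary, so that $s_3<s<(5-p)/(2+p)$. This interval is nonempty because $(2-p)(5p-4)>0$, and \eqref{eq:coef} remains valid. Let $2^J$ be the largest power of two not exceeding $K_*$ if $p\ge2$, and not exceeding $N^{1/(1+b)}$ if $p<2$. For a small constant $\eta\in(0,1/2]$ put
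\begin{equation}\label{eq:alloc}
\Delta_j=\frac{2^j}{K_*}\vee\frac{K_*}{2^j},\qquad \Omega_j=2^j\wedge\Delta_j,\qquad
\nu_j=\Big\lfloor\frac{1-2^{-\eta}}{12}\,n\,\Omega_j^{-\eta}\Big\rfloor .
\end{equation}
Thus most owners report on a coarse level or on a level near the critical one. In the boundary case $s=s_2>s_1$ we use the equal sizes $\nu_j=\lfloor n/(4J+4)\rfloor$ instead.

\begin{theorem}\label{thm:NIup}
Let $\rNI$ be given by \eqref{eq:rate} for $p<2$ and by \eqref{eq:rate2} for $p\ge2$. If $\eta$ is small enough, the non-interactive procedure above satisfies
\[
\sup_{f\in\cP}\E\big[(\hat D-D(f))^2\big]\lesssim\rNI(\log N)^\tau .
\]
Here $\tau=0$, except in the following three cases, all with $p<2$:
\[
\tau=\begin{cases}
2s/(3+s),&p=1,\\
2+sp,&s=s_2>s_1,\\
2(1-2\gamma)(3-2s)/(2s+3\gamma),&\text{zone III}.
\end{cases}
\]
\end{theorem}

The proof is in Appendix~\ref{app:NIup}. The non-interactive upper bound of BRS assumes that $f$ is bounded in $L_3$, while their lower bounds and their interactive upper bound use $\cP$. For $p\ge2$ our proof does not use $M$, and for $s>1/p$ the Besov ball is bounded in $L_\infty$. In these cases Theorem~\ref{thm:NIup} therefore also holds over their larger class.

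\subsection{Lower bounds}

The next result, proved in Appendix~\ref{app:NIlow}, shows that none of these exponents can be improved.

\begin{theorem}\label{thm:NIlow}
For all $0<s<1$ and $1\le p,q\le\infty$, we have $\cM^{(NI)}\gtrsim\rNI$.
\end{theorem}

For $p<2$, the least favourable densities that we construct have two components. The first is a small number of randomly placed spikes, which carry almost all of $D(f)-1$. The second cancels the spikes in the directions where the channel is most informative. It is negligible in $L_2$, but it may be spread out and use up a constant share of the Besov norm. For $p\ge2$ we condition a Gaussian prior on a cube, which avoids the logarithmic loss of a union bound.

\section{Shared randomness and interactive privacy protocols}\label{sec:SI}

\subsection{Upper bounds}

A fixed matrix has to work for all $f$ at once. A matrix drawn from a public seed only has to work for each $f$ on average. It can then have far fewer rows, and no pilot is needed.

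Let $K_*=N^{1/(1+b)}$ and $2^J\le K_*<2^{J+1}$. Use the group sizes \eqref{eq:alloc} if $b\ne1$, and $\nu_j=\lfloor n/(4J+4)\rfloor$ if $b=1$. The seed consists of independent matrices $G_0,\dots,G_J$ with independent uniform signs, where $G_j$ has $K=2^j$ columns and
\[
m_j=\lceil K^{-1-b}/\eps_j^2\rceil
\]
rows. Two groups at level $j$ apply \eqref{eq:mech} with $G_j$. Let $\tilde D$ be the estimator \eqref{eq:Dhat} in which $\hat S_j$ is the inner product of their two averages.

\begin{theorem}\label{thm:SIup}
This channel belongs to $\cQ^{(SR)}$. If $\eta$ is small enough, then
\[
\sup_{f\in\cP}\E\big[(\tilde D-D(f))^2\big]\lesssim
\begin{cases}\rSI,&b\ne1,\\ N^{-1}\log^2N,&b=1.\end{cases}
\]
\end{theorem}

For $p<2$, the class $\cP$ lies in a ball of $B_{b/2}^{2\infty}$ by interpolation. Hence the interactive estimator of BRS, tuned to smoothness $b/2$, would give the same exponent with a logarithmic loss. In the non-interactive case this embedding gives only the exponent $4b/(2b+3)$, which is too small for every $s<s_3$.

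\subsection{Lower bounds}

\begin{theorem}\label{thm:SIlow}
For all $0<s<1$ and $1\le p,q\le\infty$, we have $\cM^{(FI)}\gtrsim\rSI$. Consequently, if $b\ne1$,
\[
\cM^{(FI)}\asymp\cM^{(SI)}\asymp\cM^{(SR)}\asymp N^{-\frac{2b}{1+b}}\vee N^{-1}.
\]
\end{theorem}

Both theorems are proved in Appendix~\ref{app:SI}. Put $s_3=3/4$ for $p\ge2$. Comparing the exponents shows that $\cM^{(NI)}/\cM^{(SI)}$ grows polynomially in $N$ if and only if $s<s_3$.

\begin{remark}\label{rem:smooth}
If $s\ge1$ and $(s,p)\ne(1,1)$, all four risks are of order $N^{-1}$. By the usual Besov embeddings, the class lies in one with indices $p_0>1$ and $s_3(p_0)<s_0<1$, to which Theorem~\ref{thm:NIup} applies. The two-point lower bound in Appendix~\ref{app:SIlow} is valid for every $s>0$.
\end{remark}

\section{Application to goodness-of-fit tests}\label{sec:appl}

Consider testing $f\equiv1$ against the alternative $f\in\cP$, $\|f-1\|_{L_2}\ge\varphi$. The risk of a test is its type I error plus its largest type II error.

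\begin{corollary}
Let either $\bullet=NI$, $s<s_3$ and $\mathfrak r=\rNI$, with $\tau$ as in Theorem~\ref{thm:NIup}, or $\bullet\in\{SR,SI,FI\}$, $b<1$, $\mathfrak r=\rSI$ and $\tau=0$. Some test based on a channel in $\cQ^{(\bullet)}$ has risk at most $C\mathfrak r(\log N)^\tau/\varphi^4$. If $\varphi^4\le c\,\mathfrak r$, every such test has risk at least $c$, for a constant $c>0$.
\end{corollary}

\begin{proof}
We have $D(f)-1=\|f-1\|_{L_2}^2$. For the first claim, reject when the estimator exceeds $1+\varphi^2/2$, and apply Markov's inequality. For the second, the proofs of Theorems~\ref{thm:NIlow} and~\ref{thm:SIlow} give, for every channel, a prior with $D(f)-1\gtrsim\sqrt{\mathfrak r}$ whose mixture has bounded Kullback--Leibler divergence from the null law, in one of the two directions. Now apply \eqref{eq:BH}.
\end{proof}

\appendix

\section{Proofs of Section~\ref{sec:NI} (non-interactive protocols)}\label{app:NI}

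\subsection{Proof of Proposition~\ref{prop:mech}}

Given $X=x$, each of the $2m$ values $\pm\kappa\sqrt m\,\mathbf e_i$ has probability $1/(m(1+e^\alpha))$ or $e^\alpha/(m(1+e^\alpha))$. This proves privacy. Since $\E\sigma=1/\kappa$, we have $\E Z=\Phi\theta_j$. Also $\E ZZ^\top=\kappa^2I_m$, so the covariance matrix $\Sigma$ of $Y$ is at most $\eps^2I_m$. With $u=\Phi\theta_j-y$, independence shows that the inner product has mean $\|u\|_2^2$ and variance $2u^\top\Sigma u+\tr\Sigma^2$. \qed

\subsection{Proof of Theorem~\ref{thm:NIup}}\label{app:NIup}

Put $E_j=2^j\|\hat S_j-\|\theta_j\|_2^2\|_{(2)}$. By \eqref{eq:parseval} and \eqref{eq:coef},
\begin{equation}\label{eq:total}
\|\hat D-D(f)\|_{(2)}\lesssim\sum_{j\le J}E_j+2^{-Jb}.
\end{equation}
Consider the allocation \eqref{eq:alloc}. We have $\sum_j\Omega_j^{-\eta}\le\sum_j(2^{-j\eta}+\Delta_j^{-\eta})\le3/(1-2^{-\eta})$, so at most $n$ owners are used. Since $\Omega_j\le2^J\le N\le n$, we have $n\Omega_j^{-\eta}\ge\sqrt N$. Hence $\nu_j\ge1$ and
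\[
\eps_j^2\asymp\Omega_j^\eta/N .
\]
Moreover, $\Omega_j$ is at most $\Delta_j$ and at most $2^j$. So for any $\rho>0$ and any fixed $\delta\ge2\eta$,
\begin{equation}\label{eq:sum}
\sum_j\Omega_j^\eta\big(\rho\,\Delta_j^{-\delta}+N^{-1/2}2^{-j\delta}\big)\lesssim\rho+N^{-1/2}.
\end{equation}
In each use of \eqref{eq:sum}, $\delta>0$ depends only on $s$ and $p$, and $\eta$ is chosen afterwards.

\medskip\noindent\textbf{The case $p\ge2$.}
Proposition~\ref{prop:mech} with $m=K$ gives
\[
E_j\lesssim\Omega_j^\eta\big(N^{-1/2}K^{1/2-s}+N^{-1}K^{3/2}\big).
\]
Put $\rho=K_*^{-2s}=N^{-1}K_*^{3/2}$ and recall that $K\le K_*$. The second term in the bracket equals $\rho\Delta_j^{-3/2}$. The first is at most $N^{-1/2}K^{-1/4}$ if $s\ge3/4$, and at most $N^{-1/2}K^{3/4-s}=\rho\Delta_j^{-(3/4-s)}$ if $s<3/4$. As $2^{-Jb}\asymp\rho$, \eqref{eq:total} and \eqref{eq:sum} give the claim.

\medskip\noindent\textbf{The case $p<2$.}
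Exclude for now the boundary case $s=s_2>s_1$. With $\lambda=(\log N/N)^{1/2}$, define
\[
T(K)=K^{-b}(1\wedge K\lambda)^{2-p},\qquad U(K)=N^{-1/2}\ell^{1/4}K^{(3-2s)/4}\,T(K)^{1/4}.
\]
Since $\lambda_j\asymp\Omega_j^{\eta/2}\lambda$, we have $Kr_j^2\lesssim\Omega_j^\eta T(K)$ and $K\eps_j\sqrt{w_jr_j}\lesssim\Omega_j^\eta U(K)$. Lemma~\ref{lem:level} therefore gives
\begin{equation}\label{eq:Ej}
E_j\lesssim\Omega_j^\eta\big(N^{-1/2}K^{(1-b)/2}+T(K)\wedge U(K)\big).
\end{equation}
In each zone we now find $\rho$ and $\delta>0$ such that
\begin{equation}\label{eq:peak}
T(K)\wedge U(K)\le\rho\,\Delta_j^{-\delta}.
\end{equation}
Note that $b<1$ in zones I and II, and that $b>1$ in zone IV.

\emph{Zone I.} We have $T(K)\le K^{-b}$ and $U(K)\le(N/\sqrt\ell)^{-1/2}K^{(3-2s-b)/4}$. The first bound is a negative power of $K$ and the second is a positive power. At $K_*$ both equal
\[
\rho=(N/\sqrt\ell)^{-\beta},\qquad \beta=\frac{2b}{3+3b-2s}.
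\]

\emph{Zone II.} Here $K_*=1/\lambda$, and $2-p-b>0$ because $s<2/p-1$. So $T$ is a positive power of $K$ below $K_*$ and a negative power above $K_*$. We take
\[
\rho=T(K_*)=(N/\log N)^{-\beta},\qquad\beta=b/2 .
\]

\emph{Zones III and IV.} We have $T\le\bar T:=\lambda^{2-p}K^{2-p-b}$, which is a negative power of $K$ because $s>2/p-1$. Also $U\le N^{-1/2}K^{(3-2s)/4}\bar T^{1/4}$, in which $K$ has the exponent $(5-p-(2+p)s)/4>0$. The two bounds coincide when $\bar T^3=N^{-2}K^{3-2s}$, that is, when
\[
K^{(3p-2)(2s+3\gamma)/2}=N^{(3p-2)/2}(\log N)^{3(2-p)/2}.
\]
Since $(2-p)/(3p-2)=1-2\gamma$, the solution is $K_*$. The common value is
\[
\rho=N^{-2/3}K_*^{1-2s/3}=N^{-\beta}(\log N)^{\frac{(1-2\gamma)(3-2s)}{2s+3\gamma}},\qquad
\beta=\frac{2s+2\gamma-1}{2s+3\gamma}.
\]
We have $\beta>1/2$ if and only if $s>1-\gamma/2=s_3$.

This proves \eqref{eq:peak}. By \eqref{eq:sum}, the terms $T\wedge U$ in \eqref{eq:Ej} contribute $O(\rho+N^{-1/2})$ to \eqref{eq:total}. It remains to bound the first terms in \eqref{eq:Ej} and the truncation error $2^{-Jb}\asymp N^{-b/(1+b)}$.

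If $b>1$, both are $O(N^{-1/2})$ for small $\eta$. If $b\le1$, their total is $O(N^{\eta-b/(1+b)}\log N)$. This is $O(\rho)$ for small $\eta$, provided that $\beta<b/(1+b)$. In zone I that inequality is equivalent to $2s<1+b$, which holds because $s<1$ and $s\le b$. In zone II it follows from $b<1$. In zone III it follows from $b/2\le b/(1+b)$ and the identity
\[
\frac b2-\beta=\frac{p\,(s-s_1)(s+1-2/p)}{2s+3\gamma}>0 .
\]
Hence the mean squared error is $O(\rho^2+N^{-1})$, which is the asserted bound in each zone.

Finally let $s=s_2>s_1$, so that $b=2-p<1$. With equal groups, $\eps_j^2\asymp N^{-1}\log N$ and $Kr_j^2\le\lambda_j^b\asymp N^{-b/2}(\log N)^b$. By Lemma~\ref{lem:level} and \eqref{eq:total},
\[
\|\hat D-D(f)\|_{(2)}\lesssim N^{-b/(1+b)}\sqrt{\log N}+N^{-b/2}(\log N)^{1+b}.
\]
The second term dominates, and its square is $\rNI(\log N)^{2+b}$. \qed

\subsection{Proof of Theorem~\ref{thm:NIlow}}\label{app:NIlow}

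The bound $cN^{-1}$ is part of Theorem~\ref{thm:SIlow}, so we only prove the nonparametric bounds. In the lower bound proofs, $K$ may be any positive integer.

\medskip\noindent\textbf{A family of densities.}
Fix a nonzero smooth function $\phi$ with compact support in $(0,1)$, $\int\phi=0$ and $\|\phi\|_\infty\le1$. For $\theta\in\R^K$ let
\[
h_l(x)=K\phi(Kx-l+1),\qquad f_\theta=1+\sum_{l=1}^K\theta_lh_l .
\]
The $h_l$ have disjoint supports and $\|h_l\|_{L_1}\le1$. We have
\begin{equation}\label{eq:Dtheta}
D(f_\theta)=1+\|\phi\|_{L_2}^2K\|\theta\|_2^2 .
\end{equation}
Also $\|f_\theta-1\|_{L_p}\le K^{1-1/p}\|\theta\|_p$ and $\|f_\theta'\|_{L_p}\lesssim K^{2-1/p}\|\theta\|_p$. It follows that $\omega(f_\theta,u)\lesssim K^{1-1/p}\|\theta\|_p(1\wedge Ku)$. Since $0<s<1$, summing over dyadic $u$ gives $\|f_\theta\|_{B_s^{pq}}\le1+CK^t\|\theta\|_p$. So there is $c_0>0$ such that $f_\theta\in\cP$ whenever
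\begin{equation}\label{eq:adm}
\|\theta\|_\infty\le c_0/K\qquad\text{and}\qquad\|\theta\|_p\le c_0K^{-t}.
\end{equation}
We call such $\theta$ \emph{admissible}.

\medskip\noindent\textbf{Likelihood ratios.}
Let $Q$ satisfy \eqref{eq:FI}, and let $P_\theta$ be the law of $Z$ under $f_\theta$. Fix an admissible $\theta^0$ and define $g_i(z)\in\R^K$ by
\[
g_{il}(z)=\frac{\int q_i(z\mid x)h_l(x)\,dx}{\int q_i(z\mid x)f_{\theta^0}(x)\,dx}.
\]
Then
\begin{equation}\label{eq:LR}
\frac{dP_\theta}{dP_{\theta^0}}=\prod_{i=1}^n\big(1+\langle\theta-\theta^0,g_i\rangle\big),\qquad
\int g_i\,dP_{\theta^0}=0,\qquad |g_{il}|\le5\alpha .
\end{equation}
The first identity follows from \eqref{eq:FI}. The second follows from Fubini's theorem and $\int h_l=0$. For the bound, replace $q_i$ by $q_i-1$ in the numerator, which gives $|g_{il}|\le e^\alpha(e^\alpha-1)\le5\alpha$.

Now let $Q$ be non-interactive and $\theta^0=0$. We can take $q_i$, and hence $g_i$, to depend on $z$ only through $z_i$. Put
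\[
A_i=\int g_ig_i^\top\,dP_0,\qquad A=\sum_{i=1}^nA_i .
\]
The matrix $A$ is positive semidefinite with $A_{ll}\le25N$. Its $(m+1)$th largest eigenvalue is therefore at most $25NK/m$. For admissible $\theta$ and $\theta'$, independence gives
\begin{equation}\label{eq:cross}
\int\frac{dP_\theta}{dP_0}\frac{dP_{\theta'}}{dP_0}\,dP_0=\prod_{i=1}^n(1+\theta^\top A_i\theta')\le\exp(\theta^\top A\theta'),
\end{equation}
because each factor is nonnegative. Lemma~\ref{lem:mixture} turns this inequality into a risk bound.

\medskip\noindent\textbf{The case $p\ge2$.}
Let $K$ be the smallest even integer with $K^{4s+3}\ge N^2$. Let $V$ be spanned by orthonormal eigenvectors for the $K/2$ smallest eigenvalues of $A$. Then $AV\subseteq V$ and $\|Av\|_2\le50N\|v\|_2$ on $V$. Let $\zeta_0$ be a standard Gaussian vector in $V$, and let $\zeta$ have the law of $\zeta_0$ conditioned on $\mathcal C=[-1,1]^K$.

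We use two classical inequalities for a centred Gaussian vector $\zeta_0$:
\[
\Pr(\zeta_0+y\in\mathcal C)\le\Pr(\zeta_0\in\mathcal C)\ \text{ for all }y,\qquad
\Pr(\zeta_0\in\mathcal C)\ge\prod_l\Pr(|\zeta_{0l}|\le1).
\]
They are due to \citet{And55} and \citet{Sid67}, respectively. By the first, for $y\in V$,
\begin{equation}\label{eq:subg}
\E e^{\langle y,\zeta\rangle}=e^{\|y\|_2^2/2}\,\frac{\Pr(\zeta_0+y\in\mathcal C)}{\Pr(\zeta_0\in\mathcal C)}\le e^{\|y\|_2^2/2}.
\end{equation}
By the second, $\Pr(\zeta_0\in\mathcal C)\ge0.68^K\ge e^{-K/2}$, since each coordinate has variance at most one. The Chernoff bound $\Pr(\chi^2_d\le ud)\le(eu)^{d/2}$ for $0<u<1$, used with $d=K/2$ and $u=e^{-5}$, now gives
\[
\Pr\big(\|\zeta\|_2^2\le e^{-5}K/2\big)\le e^{K/2}e^{-K}\le1/2 .
\]
Take $\theta=a\zeta$ with $a=c_0K^{-1-s}$. This vector is always admissible, and $K\|\theta\|_2^2\gtrsim K^{-2s}$ with probability at least $1/2$. If $\theta'$ is an independent copy, \eqref{eq:subg} and $\|\zeta\|_2^2\le K$ give
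\[
\E[\exp(\theta^\top A\theta')\mid\theta]\le\exp(a^4\|A\zeta\|_2^2/2)\le\exp(1250\,a^4N^2K)\le\exp(1250\,c_0^4).
\]
Lemma~\ref{lem:mixture} yields the lower bound $cK^{-4s}\asymp N^{-8s/(4s+3)}$.

\medskip\noindent\textbf{The case $p<2$.}
We apply Lemma~\ref{lem:sparse}, in which $r^2=ka^2$ and $m=\lceil e^{Na^2}N^2r^4\rceil$.

In zones I and II take $a=1/K$ and $k=K^{1-b}$. Then $k^{1/p}a=K^{-t}$ and $r^2=K^{-1-b}$. Since $0<b<1$ and $0<1+b-2s<1$, all conditions of the lemma hold as soon as
\begin{equation}\label{eq:mcond}
m\lesssim K^{1+b-2s},
\end{equation}
and the resulting bound is $cK^{-2b}$.

In zone I let $K=\lceil N^{2/(3+3b-2s)}\rceil$. Here $3b-2s\le1$, so $Na^2\le1$. Thus $m\asymp N^2K^{-2-2b}\asymp K^{1+b-2s}$, and $K^{-2b}\asymp\rNI$.

In zone II let $K=\lceil C_1(N/\log N)^{1/2}\rceil$. Then $m\lesssim N^{1/C_1^2}K^{2-2b}\log^2N$. Here $3b-2s>1$, that is, $2-2b<1+b-2s$. So \eqref{eq:mcond} holds for a large enough constant $C_1$, and again $K^{-2b}\asymp\rNI$.

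In zone III take $K=\lceil N^{1/(2s+3\gamma)}\rceil$, $a=N^{-1/2}$ and $k=K^\gamma$. Then $m=\lceil ek^2\rceil\asymp K^{2\gamma}$, with $0<\gamma<1/2$. We have $aK\lesssim1$ because $s>s_1=1-3\gamma/2$. The identity $\gamma(3/2-1/p)=1-1/p$ gives $k^{1/p}a\asymp K^{-t}$. Finally $r\sqrt m\asymp k^{3/2}N^{-1/2}\asymp K^{-s}$. The lemma gives the bound $c(K^{1+\gamma}/N)^2\asymp\rNI$. \qed

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:matrix}
Let $1\le p<2$ and $K\le N$. For every $m_j\ge1$ there is a sign matrix satisfying \eqref{eq:matrix}.
\end{lemma}

\begin{proof}
Let $G$ be an $m\times K$ matrix of independent uniform signs and $\zeta$ a standard Gaussian vector in $\R^K$. The matrix deviation inequality of \citet{LMPV17} states that, for every bounded $\mathcal T\subset\R^K$,
\[
\E\sup_{v\in\mathcal T}\big|\|Gv\|_2-\sqrt m\|v\|_2\big|\le C\,\E\sup_{v\in\mathcal T}|\langle\zeta,v\rangle|,
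\]
with an absolute constant $C$. Take for $\mathcal T$ the unit ball of $\ell_p$. The last expectation is then $\E\|\zeta\|_{p/(p-1)}$. It is at most $C_pK^{1-1/p}$ if $p>1$, and at most $\sqrt{2\log(2K)}$ if $p=1$. Some realization of $G$ does as well as the mean, and homogeneity extends the bound to all $v$.
\end{proof}

\begin{lemma}\label{lem:level}
Let $1\le p<2$, $K=2^j\le N$ and $1\le\nu_j\le n$. Under \eqref{eq:coef}, the estimator defined by \eqref{eq:Shat} satisfies
\[
\big\|\hat S_j-\|\theta_j\|_2^2\big\|_{(2)}\lesssim\eps_jK^{-(1+b)/2}+\min\big\{r_j^2,\ \eps_j\sqrt{w_jr_j}\big\}.
\]
\end{lemma}

\begin{proof}
We drop the index $j$. Each entry of $Y^{(1)}$ is an average of $\nu$ independent variables with values $\pm\kappa$. By Hoeffding's inequality, the event $\mathcal E=\{\|Y^{(1)}-\theta\|_\infty\le\lambda\}$ fails with probability at most $2KN^{-8}$. Both $\hat S$ and $\|\theta\|_2^2$ lie in $[0,1]$. So the complement of $\mathcal E$ contributes $O(N^{-3})$, which is dominated by $\eps K^{-(1+b)/2}\gtrsim N^{-2}$. On $\mathcal E$ it suffices to bound the error of \eqref{eq:Shat} before projection.

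Condition on a value of $Y^{(1)}$ in $\mathcal E$ and put $v=\theta-\hat\theta$. Soft thresholding gives $|\hat\theta_l|\le|\theta_l|$ and $|v_l|\le|\theta_l|\wedge2\lambda$ for all $l$. Using \eqref{eq:coef} and $tp+2-p=1+b$, we get
\[
\|\hat\theta\|_2\lesssim K^{-(1+b)/2},\qquad\|v\|_p\le LK^{-t},\qquad
\|v\|_2^2\le\|v\|_p^p\|v\|_\infty^{2-p}\lesssim r^2 .
\]
The first two terms of \eqref{eq:Shat} together have conditional mean $\|\theta\|_2^2-\|v\|_2^2$ and conditional variance at most $4\eps^2\|\hat\theta\|_2^2$. If $r^3\le w\eps^2$, the third term is absent and the minimum in the lemma is $r^2$. This case is proved.

Let $r^3>w\eps^2$, so that the minimum is $\eps\sqrt{wr}$. We have $r\le w$, because $r^2\le K^{-1-b}\le K^{-2s}$. Hence $\eps^2<r^2\le wr$, and the definition of $m$ gives
\[
m\le2wr/\eps^2,\qquad w/\sqrt m\le\eps\sqrt{w/r}\le r .
\]
By \eqref{eq:matrix}, $|\|\Phi v\|_2-\|v\|_2|\lesssim w/\sqrt m$. Therefore $\|\Phi v\|_2\lesssim r$ and
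\[
\big|\|\Phi v\|_2^2-\|v\|_2^2\big|\lesssim rw/\sqrt m\le\eps\sqrt{wr}.
\]
By Proposition~\ref{prop:mech}, the third term of \eqref{eq:Shat} has conditional mean $\|\Phi v\|_2^2$, so this display bounds the conditional bias of \eqref{eq:Shat}. The conditional variance of that term is at most $2\eps^2\|\Phi v\|_2^2+m\eps^4\lesssim\eps^2wr$.
\end{proof}

\begin{lemma}\label{lem:mixture}
Fix a channel, and use the notation of Appendix~\ref{app:NIlow}.
\begin{enumerate}
\item[(i)] Let $\bar P$ be a mixture of laws $P_\theta$ with $\theta$ admissible and $D(f_\theta)\ge D(f_{\theta^0})+d$, where $d>0$. If $\KL(\bar P,P_{\theta^0})\wedge\KL(P_{\theta^0},\bar P)\le C$, then every estimator has maximal risk at least $e^{-C}d^2/16$.
\item[(ii)] Let the channel be non-interactive, and let $\theta,\theta'$ be independent copies of a random vector. Suppose that $\Pr(\theta\in\Gamma)\ge1/2$, where every $\vartheta\in\Gamma$ is admissible and satisfies $K\|\vartheta\|_2^2\ge d$ and $\E\exp(\vartheta^\top A\theta')\le C$. Then every estimator has maximal risk at least $cd^2$, where $c>0$ depends only on $C$ and $\phi$.
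\end{enumerate}
\end{lemma}

\begin{proof}
(i) For probability measures $P,P'$ and any event $F$,
\begin{equation}\label{eq:BH}
P(F)+P'(F^c)\ge\int\min(dP,dP')\ge\tfrac12e^{-\KL(P,P')};
\end{equation}
see \citet[Lemma~2.6]{Tsy09}. The middle term is symmetric in $P$ and $P'$. With $F=\{\hat D\ge D(f_{\theta^0})+d/2\}$, the maximal risk is at least $(d^2/8)\{P_{\theta^0}(F)+\bar P(F^c)\}$.

(ii) Let $\bar P$ be the mixture over the law of $\theta$ given $\theta\in\Gamma$. By \eqref{eq:cross},
\[
\int\Big(\frac{d\bar P}{dP_0}\Big)^2dP_0\le\frac{\E[\mathbf 1_\Gamma(\theta)\exp(\theta^\top A\theta')]}{\Pr(\theta\in\Gamma)^2}\le2C .
\]
Jensen's inequality gives $\KL(\bar P,P_0)\le\log(2C)$. Now use (i) and \eqref{eq:Dtheta}.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $1\le p<2$, and fix $\delta>0$ and $C_0\ge1$. For real $a,k>0$ put $r^2=ka^2$ and $m=\lceil e^{Na^2}N^2r^4\rceil$. Suppose that $K^\delta\le k\le K^{1-\delta}$, $m\le K^{1-\delta}$ and
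\[
a\le C_0/K,\qquad k^{1/p}a\le C_0K^{-t},\qquad r\sqrt m\le C_0K^{-s}.
\]
Then $\cM^{(NI)}\gtrsim(Kr^2)^2$ for $K\ge K_0$. The implied constant and $K_0$ may depend on $\delta$ and $C_0$.
\end{lemma}

\begin{proof}
Fix a non-interactive channel, with matrix $A$. Let $\Pi$ be the orthogonal projection onto the span of $m$ leading eigenvectors of $A$. Put $\pi=k/K$. Let $\xi\in\R^K$ have independent entries, equal to $a$ and to $-a$ with probability $\pi/2$ each, and to $0$ otherwise. For a constant $c_1\in(0,1/5]$ define
\[
\theta=c_1(\xi-\Pi\xi),\qquad B=c_1^2(I-\Pi)A(I-\Pi).
\]
For an independent copy we have $\theta^\top A\theta'=\xi^\top B\xi'$. In the positive semidefinite order, $0\preceq B\preceq A/25$ and $B\preceq(NK/m)I$. Hence
\begin{equation}\label{eq:B}
|B_{ll'}|\le N,\qquad\sum_{l'}B_{ll'}^2=(B^2)_{ll}\le\frac{NK}mB_{ll}\le\frac{N^2K}m .
\end{equation}
We consider four events.

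(a) \emph{The number of nonzero entries of $\xi$ lies in $[k/2,2k]$.} By Chebyshev's inequality, this fails with probability at most $4/k$.

(b) \emph{$\|\Pi\xi\|_2^2\le10r^2m/K$.} Since $\E\|\Pi\xi\|_2^2=\pi a^2m=r^2m/K$, this fails with probability at most $1/10$.

(c) \emph{$\|\Pi\xi\|_\infty\le2a/\delta$.} For $|x|\le1$ and $y\ge0$ we have $\cosh(xy)-1\le x^2e^y$. Also $\sum_{l'}\Pi_{ll'}^2\le1$. With $y=\log(1/\pi)$, it follows that
\[
\E\exp\big(y(\Pi\xi)_l/a\big)=\prod_{l'}\big[1+\pi(\cosh(y\Pi_{ll'})-1)\big]\le\exp(\pi e^y)=e .
\]
By Markov's inequality, symmetry and a union bound, (c) fails with probability at most $2eK\pi^{2/\delta}\le2e/K$.

(d) \emph{$\pi\sum_l[\cosh(a(B\xi)_l)-1]\le20$.} By $\cosh x-1\le x^2e^{|x|}$, \eqref{eq:B} and the definition of $m$,
\begin{align*}
\E\cosh\big(a(B\xi)_l\big)&=\prod_{l'}\big[1+\pi(\cosh(a^2B_{ll'})-1)\big]
\le\exp\Big(\pi a^4e^{Na^2}\frac{N^2K}m\Big)\\
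&=\exp\Big(\frac{e^{Na^2}N^2r^4}{km}\Big)\le e^{1/k}\le1+\frac2k .
\end{align*}
The left side of (d) is nonnegative and has mean at most $2$. So (d) fails with probability at most $1/10$.

For large $K$, all four events hold with probability at least $1/2$. Let $\Gamma$ be the set of corresponding values of $\theta$. On these events, (c) gives $\|\theta\|_\infty\le c_1(1+2/\delta)C_0/K$. By (a), (b) and $\|\cdot\|_p\le K^{1/p-1/2}\|\cdot\|_2$,
\[
\|\theta\|_p\le c_1\big(2k^{1/p}a+\sqrt{10}\,K^{1/p-1}r\sqrt m\big)\le6c_1C_0K^{-t}.
\]
So $\theta$ is admissible if $c_1$ is small enough. Again by (a) and (b), for large $K$,
\[
\|\theta\|_2^2=c_1^2\big(\|\xi\|_2^2-\|\Pi\xi\|_2^2\big)\ge c_1^2r^2\Big(\frac12-\frac{10m}K\Big)\ge\frac{c_1^2r^2}4 .
\]
Finally, by (d),
\[
\E[\exp(\xi^\top B\xi')\mid\xi]=\prod_l\big[1+\pi(\cosh(a(B\xi)_l)-1)\big]\le e^{20}.
\]
Lemma~\ref{lem:mixture}(ii) applies with $d=c_1^2Kr^2/4$. None of the constants depends on the channel.
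\end{proof}

\section{Proofs of Section~\ref{sec:SI} (shared randomness and interactive protocols)}\label{app:SI}

\subsection{Proof of Theorem~\ref{thm:SIup}}

Given the seed, the channel is non-interactive and $\alpha$-private by Proposition~\ref{prop:mech}. If $u$ is a vector of independent uniform signs, then $\langle u,\theta\rangle^2$ has mean $\|\theta\|_2^2$ and variance at most $2\|\theta\|_2^4$. Hence $\|\Phi_j\theta_j\|_2^2$ has mean $\|\theta_j\|_2^2$ and variance at most $2\|\theta_j\|_2^4/m_j$. Applying Proposition~\ref{prop:mech} given $G_j$, we see that $\hat S_j$ is unbiased and that
\begin{equation}\label{eq:varSR}
\Var\hat S_j\le\frac{2\|\theta_j\|_2^4}{m_j}+2\eps_j^2\|\theta_j\|_2^2+m_j\eps_j^4\lesssim\eps_j^2K^{-1-b}+\eps_j^4 .
\end{equation}
Put $\rho=K_*^{-b}=K_*/N$. The bias of $\tilde D$ is $O(2^{-Jb})=O(\rho)$.

Let $b\ne1$. In the notation of Appendix~\ref{app:NIup}, \eqref{eq:varSR} gives
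\[
E_j\lesssim\Omega_j^\eta\big(N^{-1/2}K^{(1-b)/2}+K/N\big).
\]
The second term in the bracket is $\rho\Delta_j^{-1}$. The first is $\rho\Delta_j^{-(1-b)/2}$ if $b<1$, and $N^{-1/2}2^{-j(b-1)/2}$ if $b>1$. By \eqref{eq:total} and \eqref{eq:sum}, the mean squared error is $O(\rho^2+N^{-1})=O(\rSI)$.

Let $b=1$. Then $\eps_j^2\asymp N^{-1}\log N$, $2^J\le\sqrt N$ and $\rho^2=N^{-1}$. The $\hat S_j$ are independent, so
\[
\Var\tilde D\lesssim\sum_{j\le J}\big(\eps_j^2+2^{2j}\eps_j^4\big)\lesssim N^{-1}\log^2N .
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:SIlow}}\label{app:SIlow}

Fix $Q\in\cQ^{(FI)}$. Each factor of the product in \eqref{eq:LR} is a ratio of two averages of $q_i$, so it lies in $[e^{-2},e^2]$. For $1+x$ in this range, $-\log(1+x)\le-x+Cx^2$. Since the $g_i$ are centred under $P_{\theta^0}$, we get, for admissible $\theta$,
\begin{equation}\label{eq:KL}
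\KL(P_{\theta^0},P_\theta)\le C\sum_{i=1}^n\int\langle\theta-\theta^0,g_i\rangle^2\,dP_{\theta^0}.
\end{equation}
This step does not require the $g_i$ to be independent.

For the parametric bound take $K=1$, $\theta^0=c_0/2$ and $\theta=\theta^0(1+N^{-1/2})$. As $|g_{il}|\le5\alpha$, the right side of \eqref{eq:KL} is bounded. By \eqref{eq:Dtheta}, $D(f_\theta)-D(f_{\theta^0})\gtrsim N^{-1/2}$. Lemma~\ref{lem:mixture}(i) gives the bound $cN^{-1}$, which settles the case $b\ge1$.

For $b<1$ take $\theta^0=0$, $K=\lceil N^{1/(1+b)}\rceil$ and
\[
(k,a)=\begin{cases}(K,\ c_0K^{-1-s}),&p\ge2,\\ (\lfloor K^{1-b}\rfloor,\ c_0/K),&p<2.\end{cases}
\]
Let the first $k$ entries of $\theta$ be independent and uniform on $\{-a,a\}$, and let the others vanish. Then $\theta$ is admissible and $\|\theta\|_2^2=ka^2\asymp K^{-1-b}\le N^{-1}$. Let $\bar P$ be the corresponding mixture. Convexity of the divergence and \eqref{eq:KL} give
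\[
\KL(P_0,\bar P)\le C\sum_{i=1}^n\sum_{l\le k}a^2\int g_{il}^2\,dP_0\le25\,CNka^2\lesssim1 .
\]
By \eqref{eq:Dtheta}, $D(f_\theta)-1\asymp K^{-b}$. Lemma~\ref{lem:mixture}(i) gives the lower bound $cK^{-2b}\asymp N^{-2b/(1+b)}$. The second assertion of the theorem now follows from Theorem~\ref{thm:SIup} and the ordering of the risks. \qed

\end{document}
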